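# A short proof of the Barvinok–Woods theorem for unbounded polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok and Woods showed that, in fixed dimension, a short generating function for a projection of the integer points in a polytope can be computed in polynomial time. Nguyen and Pak extended this to unbounded polyhedra through an effective structure theorem for semilinear sets. We derive their extension from the bounded case using one application of the pigeonhole principle and an induction on the dimension of the recession cone.

## 1. Introduction

A *short generating function* is an expression

$$
\sum_i \frac{\alpha_i\, t^{a_i}}{(1-t^{b_{i1}})\cdots(1-t^{b_{ik_i}})},
\qquad \alpha_i\in\mathbb Q,\quad a_i\in\mathbb Z^n,\quad b_{ij}\in\mathbb Z^n\setminus\{0\},
$$

where $t^a=t_1^{a_1}\cdots t_n^{a_n}$. All polyhedra are given by linear inequalities with integer coefficients and integer right-hand sides. *Size* means binary encoding length.

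**Theorem A** (Barvinok–Woods [2, Theorem 1.7]). *Fix $m$. There are a constant $s(m)$ and a polynomial-time algorithm that, given a polytope $Q\subset\mathbb R^m$ and a matrix $T\in\mathbb Z^{n\times m}$, computes $\sum_{y\in T(Q\cap\mathbb Z^m)}t^y$ as a short generating function with at most $s(m)$ factors in each denominator.*

Barvinok and Woods also treated some particular infinite sets, namely semigroups with a fixed number of generators [2, Theorem 1.5 and §7.3]. The general unbounded case is the main theorem of Nguyen and Pak.

**Theorem B** (Nguyen–Pak [5, Theorem 1.1]). *Fix $m$ and $n$. There is a polynomial-time algorithm that, given a possibly unbounded polyhedron $Q=\{x\in\mathbb R^m:Ax\le b\}$ and a matrix $T\in\mathbb Z^{n\times m}$ with $T(Q)\subseteq\mathbb R^n_+$, computes*

$$
\sum_{y\in T(Q\cap\mathbb Z^m)}t^y
$$

*as a short generating function.*

### The previous proof

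The only earlier proof of Theorem B that we know is the one in [5]. It reduces Theorem B to Theorem A in three stages.

1. It decomposes the projection, along one coordinate, of a polyhedron carrying a periodic pattern. This requires separating long fibres from short ones, lifting recession cones, and constructing a full-rank period lattice for each piece [5, Lemma 3.8].
2. It repeats this one coordinate at a time, refining overlapping pieces by hyperplane arrangements and intersecting their period lattices. The result is a structure theorem for projections of semilinear sets [5, Theorem 3.5].
3. It decomposes each final piece into direct sums of partially open polytopes and simple cones [5, Proposition 4.2].

### What is new

We give a new reduction of Theorem B to Theorem A that needs none of these stages. It rests on two observations.

* **An explicit period.** For every integer recession direction $r$ of $Q$, the projected set is periodic on $T(Q)+v$ with period $v=N\,Tr$. The integer $N$ is read off from the entries of $A$ and $T$. The proof treats the whole map $T$ at once (Section 2).
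* **One period at a time suffices.** Summing a geometric series in the direction $v$ leaves only slabs along the boundary. Their recession cones have smaller dimension, so we can recurse (Section 3).

As in [5], the bounded case, Theorem A, is used as a black box. Otherwise we use only the four textbook facts below. We neither use nor reprove the results of [5] on semilinear sets and Presburger formulas.

The general plan of combining bounded pieces with geometric series comes from [2, 5], and our base case is the opening step of [5, §4.2]. The proof of Lemma 1 is Dirichlet's argument for simultaneous approximation. Integer points close to a ray or segment are used in a similar way in [1, 3]. A version of Lemma 1 with a different $N$ also follows from the proximity theorem of Cook, Gerards, Schrijver and Tardos [4].

### Standard facts

All of these are in Schrijver's book [6].

* **(F1)** A nonempty polyhedron $R=\{y:Cy\le d\}$ is the sum of a polytope and its recession cone $\operatorname{rec}R=\{u:Cu\le0\}$ (§8.2).
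* **(F2)** Linear programs can be solved in polynomial time (Chapter 13). In particular, we can test whether a polyhedron is empty or bounded.
* **(F3)** Fourier–Motzkin elimination removes a fixed number of real variables from a linear system in polynomial time (§12.2). Indeed, each step at most squares the number of inequalities and multiplies the size of the coefficients by at most a constant.
* **(F4)** If a system of linear inequalities has an integer solution, it has one whose size is bounded by a fixed polynomial in the size of the system (Corollary 17.1b).

### Notation

Let $A,b,Q,T$ be as in Theorem B. Put

$$
P=T(Q),\qquad S=T(Q\cap\mathbb Z^m),\qquad g(X)=\sum_{y\in S\cap X}t^y\quad\text{for }X\subseteq\mathbb R^n .
$$

Since $S\subseteq\mathbb N^n$, these series converge absolutely when all $|t_j|<1$. Our goal is to compute $g(P)$.

Let $H$ be the least positive integer such that every row of $A$ and of $T$ has $\ell_1$-norm at most $H$. Put

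$$
N=H^m .
$$

## 2. An explicit period

**Lemma 1.** *Let $y\in S$ and $w\in\mathbb Z^n$. If $y-Nw\in P$, then $y-qw\in S$ for some integer $q\ge1$.*

*Proof.* Choose $x\in Q\cap\mathbb Z^m$ and $z\in Q$ with $Tx=y$ and $Tz=y-Nw$. The $N+1$ points

$$
p_j=x+\frac jN(z-x),\qquad j=0,1,\dots,N,
$$

lie in $Q$ and satisfy $Tp_j=y-jw$.

Cut $[0,1)^m$ into $N$ half-open cubes of side $1/H$. For some $i<j$, the fractional parts of $p_i$ and $p_j$ lie in the same cube. Put $q=j-i$. Since $p_q=x+p_j-p_i$, the integer point $x'=x+\lfloor p_j\rfloor-\lfloor p_i\rfloor$ satisfies

$$
\|x'-p_q\|_\infty<1/H .
$$

Hence every entry of $Ax'-Ap_q$ and of $Tx'-Tp_q$ has absolute value less than $1$. The vectors $Ax'$ and $b$ are integral and $Ap_q\le b$, so $Ax'\le b$. The vectors $Tx'$ and $Tp_q=y-qw$ are integral, so they are equal. Thus $y-qw=Tx'\in S$. ∎

**Lemma 2.** *Let $r\in\mathbb Z^m$ satisfy $Ar\le0$, and put $v=N\,Tr$. Then for every $y\in P+v$,*

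$$
y\in S\iff y+v\in S .
$$

*Proof.* Put $w=Tr$. Translation by $r$ maps both $Q$ and $Q\cap\mathbb Z^m$ into themselves. Hence $P+w\subseteq P$ and $S+w\subseteq S$. The second inclusion gives the forward implication.

Conversely, suppose $y+v\in S$, and let $k$ be the least nonnegative integer with $y+kw\in S$. We have

$$
(y+kw)-Nw=(y-v)+kw\in P,
$$

so Lemma 1 gives $y+(k-q)w\in S$ for some $q\ge1$. Adding $(q-1)w$ gives $y+(k-1)w\in S$. By minimality $k=0$, that is, $y\in S$. ∎

## 3. Proof of Theorem B

Use (F3) to eliminate $x$ from the system $Ax\le b,\ y=Tx$. This gives inequalities for $P$. We describe a recursive procedure that computes $g(R)$ for any polyhedron

$$
R=\{y:Cy\le d\}\subseteq P,
$$

and we apply it to $R=P$. Write $c_i$ for the $i$th row of $C$. If $R$ is empty, the procedure returns $0$.

### The base case: $R$ is bounded

By Cramer's rule the vertices of $R$ have polynomial size, and therefore so do all integer points of $R$. Apply (F4) to the system $Ax\le b,\ Tx=y$. It shows that every $y\in S\cap R$ has a preimage $x\in Q\cap\mathbb Z^m$ with $\|x\|_\infty\le M$, where $\log_2M$ is a fixed polynomial in the size of $(A,b,T,C,d)$. Hence $S\cap R=T(Q'\cap\mathbb Z^m)$ for the polytope

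$$
Q'=\{x:\ Ax\le b,\ \ CTx\le d,\ \ \|x\|_\infty\le M\},
$$

and Theorem A computes $g(R)$.

### The recursive case: $R$ is unbounded

**Step 1: choose a direction.** Since $R\subseteq T(Q)$, it is the image under $T$ of $\{x:Ax\le b,\ CTx\le d\}$. By (F1), that polyhedron is the sum of a polytope and the cone

$$
K=\{r:Ar\le0,\ CTr\le0\}.
$$

As $R$ is unbounded, some $r\in K$ has $Tr\ne0$. Moreover $Tr\ge0$, because $Tr\in\operatorname{rec}R$ and $R\subseteq\mathbb R^n_+$. So the linear system $r\in K,\ \sum_j(Tr)_j=1$ is feasible. Solve it by (F2), rescale the solution to an integer vector $r\in K$, and put $v=N\,Tr$. Then $v$ is a nonzero vector in $\mathbb N^n\cap\operatorname{rec}R$, and Lemma 2 applies to it.

**Step 2: sum a geometric series.** Put $L=R\setminus(R+v)$. The chain

$$
R\supseteq R+v\supseteq R+2v\supseteq\cdots
$$

has empty intersection, since $R\subseteq\mathbb R^n_+$ and $v$ has a positive entry. Thus $R$ is the disjoint union of the layers $L+kv$ for $k\ge0$.

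For $k\ge1$ we have $L+kv\subseteq R+v\subseteq P+v$, so Lemma 2 gives $g(L+(k+1)v)=t^v\,g(L+kv)$. Therefore

$$
g(R)=g(L)+\frac{g(L+v)}{1-t^v}. \tag{1}
$$

**Step 3: cut $L$ into slabs.** A point $y\in R$ lies in $L$ exactly when $y-v$ violates an inequality of $R$. Sort the integer points of $L$ by the first inequality violated. This partitions them among the polyhedra

$$
R_i=\{y\in R:\ \ c_j(y-v)\le d_j\ \text{ for all } j<i,\quad c_i(y-v)\ge d_i+1\}\subseteq L .
$$

Since $v$ is integral, the translates $R_i+v$ likewise partition the integer points of $L+v$. So (1) becomes

$$
g(R)=\sum_{i:\,R_i\ne\emptyset}\left(g(R_i)+\frac{g(R_i+v)}{1-t^v}\right). \tag{2}
$$

Both $R_i$ and $R_i+v$ lie in $R$, and hence in $P$. The procedure calls itself on these polyhedra and returns the right side of (2), dividing by $1-t^v$ term by term. The result is again a short generating function.

### Termination and running time

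Suppose $R_i\neq\emptyset$. Every $y\in R_i$ satisfies

$$
d_i+1+c_iv\ \le\ c_iy\ \le\ d_i .
$$

It follows that $c_iv<0$ and that $c_i$ is bounded on $R_i$. Thus $c_i$ vanishes on the subcone $\operatorname{rec}R_i$ of $\operatorname{rec}R$, but not at $v\in\operatorname{rec}R$. Hence

$$
\dim\operatorname{rec}(R_i+v)=\dim\operatorname{rec}R_i<\dim\operatorname{rec}R .
$$

A polyhedron with recession cone $\{0\}$ is bounded. So the recursion has depth at most $\dim\operatorname{rec}P\le\operatorname{rank}T\le m$.

Apart from its subcalls and the collection of their output, each call takes time bounded by a fixed polynomial in the size of $(A,b,T,C,d)$. The number of its subcalls and the sizes of their inputs are therefore polynomially bounded too. Since the depth is at most the constant $m$, there are polynomially many calls in all, each on an input of polynomial size. Collecting the output only appends at most $m$ denominator factors to each term produced by Theorem A. The algorithm therefore runs in polynomial time. ∎

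## 4. An example and two remarks

**Example.** Let $Q=\mathbb R^3_+$ and

$$
T=\begin{pmatrix}1&1&1\\0&2&3\end{pmatrix}.
$$

Then $P=\{y:0\le y_2\le3y_1\}$, and $S$ consists of the integer points of $P$ with $y_2\ne1$. Here $H=5$ and $N=125$.

The choice $r=(0,0,1)$ gives $v=(125,375)$ and a single slab $\{y\in P:y_2\le374\}$, whose recession cone is a ray. In both subcalls take $r=(1,0,0)$, which gives $v'=(125,0)$. The recursion ends at four translates of the parallelogram

$$
B=\{y:\ 0\le y_2\le374,\ \ 0\le3y_1-y_2\le374\},
$$

and it returns

$$
g(P)=g(B)+\frac{g(B+v')}{1-t^{v'}}+\frac{g(B+v)}{1-t^{v}}+\frac{g(B+v+v')}{(1-t^{v})(1-t^{v'})}.
$$

**Remark 1.** The proof makes no assumption on the dimension of $Q$ or the rank of $T$, and $Q$ may contain lines. It never uses that $n$ is fixed. Each denominator in the output has at most $s(m)+m$ factors.

**Remark 2.** The hypothesis $P\subseteq\mathbb R^n_+$ can be weakened to the condition that $P$ contains no line (compare [5, §7.3]). Positivity was used in three places.

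* In Step 1, try instead the $2n$ systems $r\in K,\ (Tr)_j=\pm1$.
* In Step 2, the chain still has empty intersection, since a point common to all the sets $R+kv$ would lie on a line contained in $R$.
* The series now converge absolutely for those $t\in(\mathbb C\setminus\{0\})^n$ that satisfy $\sum_ju_j\log|t_j|<0$ for every nonzero $u\in\operatorname{rec}P$. This set is open and nonempty because $\operatorname{rec}P$ is pointed, and $|t^v|<1$ on it.
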